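\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\ath}{artanh}

\begin{document}
\title[Pitchfork bifurcations and degenerate solutions]{Pitchfork bifurcations and degenerate solutions of Yamabe-type equations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\Delta u+\lambda u=\lambda u^q$ on the round sphere which are constant on the level sets of an isoparametric function. Bernab\'e Catal\'an and Petean determined which bifurcation points of the constant solution are transcritical. We show that all the others are pitchforks, apart from one classical vertical branch. For each of them we find the direction of the pitchfork for every exponent $q>1$, with at most one explicit exception. As an application we obtain degenerate solutions on branches of odd order.
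\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sp^n,g_0)$, $n\ge3$, be the sphere of curvature one. This article is about positive solutions of the Yamabe-type equation
\begin{equation}\label{eq}
-\Delta u+\lambda u=\lambda u^q,\qquad \lambda>0,\quad q>1 .
\end{equation}
For $q=p_n=\frac{n+2}{n-2}$ and $\lambda=\frac{n(n-2)}4$ its solutions describe the metrics of constant scalar curvature conformal to $g_0$. The exponent $p_{n+l}$ plays the same role for the product of $\Sp^n$ with an $l$-manifold of constant scalar curvature.

Many solutions have been found by bifurcation from $u=1$. Jin, Li and Xu \cite{JLX} treated radial functions. Henry and Petean \cite{HP}, and later Betancourt de la Parra, Julio-Batalla and Petean \cite{BJP}, treated functions of an isoparametric function. Our question is the shape of these branches near their starting points.

Let $f:\Sp^n\to[-1,1]$ be the restriction of a Cartan--M\"unzner polynomial of degree $d$ (see \cite{Mu}), so that
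\[
|\nabla f|^2=d^2(1-f^2),\qquad \Delta f=-d(n+d-1)f+\tfrac12cd^2 .
\]
Here $c$ is the difference of the multiplicities of the principal curvatures of the regular level sets. Functions $u=\varphi\circ f$ are called \emph{$f$-invariant}. In this class the bifurcation points of \eqref{eq} are $(1,\lambda_k)$, where
\[
\lambda_k=\frac{dk(dk+n-1)}{q-1},\qquad k\ge1 .
\]
By the theorem of Crandall and Rabinowitz \cite{CR}, the nonconstant solutions near $(1,\lambda_k)$ lie on one curve $s\mapsto(u(s),\lambda(s))$ with $\lambda(0)=\lambda_k$. The point is \emph{transcritical} when $\lambda'(0)\neq0$. We call it a \emph{pitchfork opening to the right} (\emph{to the left}) when $\lambda(s)>\lambda_k$ (respectively $\lambda(s)<\lambda_k$) for all small $s\ne0$. The branch is \emph{vertical} when $\lambda(s)$ is constant.

The closest earlier work is by Bernab\'e Catal\'an and Petean \cite[Theorem 1.2]{BP}. Extending results of Petean for $k=1,2$ (described in the introduction of \cite{BP}), they proved that $(1,\lambda_k)$ is transcritical unless $c=0$ and $k$ is odd. From each transcritical point they obtained a degenerate solution. Related results have since been given by Barrantes \cite{Ba} on projective spaces and, for even $k$, by Barrantes and D\'avila \cite{BD} on $\Sp^n\times\Sp^n$.

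When $c=0$ and $k$ is odd, \cite{BP} gives only $\lambda'(0)=0$. This case includes every other bifurcation point of the radial problem. As far as we know, its diagram has been determined only for $k=1$: Brezis and Li \cite{BL} showed for radial functions that the sign of $\lambda''(0)$ changes at the Sobolev exponent. We treat all odd $k$, and find that the case $k=1$ is not typical.

Assume from now on that $c=0$. All the principal curvatures then have multiplicity $m=(n-1)/d$; radial functions correspond to $d=1$, $m=n-1$. Equation \eqref{eq} becomes
\begin{equation}\label{ode}
\G\varphi+\frac{\lambda}{d^2}(\varphi^q-\varphi)=0,\qquad \G\varphi=(1-t^2)\varphi''-(m+1)t\varphi' .
\end{equation}
The focal submanifolds $f^{-1}(\pm1)$ have codimension $m+1$, so the critical exponent for $f$-invariant functions is $q_f=\frac{m+3}{m-1}$, with $q_f=\infty$ if $m=1$. Our main result is the following.

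\begin{theorem}\label{Main}
Let $c=0$, let $k$ be odd and let $q>1$.

\smallskip
\noindent{\rm A.} If $m=1$ then $\lambda''(0)>0$.

\smallskip
\noindent{\rm B.} If $m\ge2$ then $\lambda''(0)$ is a positive multiple of $q_k-q$, where $q_k=q_k(m)$ is the positive rational number given by \eqref{aj}, \eqref{sigma} and \eqref{qk}. One has $q_1=q_f$, and for $k\ge3$:
\begin{itemize}
\item[(i)] $q_k>q_f$ if $m=2$ or $(m,k)=(3,3)$;
\item[(ii)] $q_k<1$ if $m\ge8$, or $m=7$ and $k\ge5$, or $m=6$ and $k\ge9$;
\item[(iii)] $1<q_k<q_f$ in all other cases.
\end{itemize}

\noindent{\rm C.} The branch is vertical if and only if $k=1$ and $q=q_f$. In every other case $(1,\lambda_k)$ is a pitchfork.
\end{theorem}

For example, for radial functions on $\Sp^n$ with $n\ge9$, all the pitchforks with $k\geq3$ open to the left, whatever the exponent. For the torus-invariant functions on $\Sp^3$ they all open to the right. For $m=2,3,4,5$ the thresholds $q_k$ converge, as $k\to\infty$, to approximately $11.36$, $2.72$, $1.61$ and $1.16$ (Remark \ref{limit}).

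Together with \cite{BP}, Theorem \ref{Main} gives the type of every bifurcation point, for every Cartan--M\"unzner polynomial and every $q>1$. One thing is left undecided. In cases (i) and (iii), at the single exponent $q=q_k$, we do not determine to which side the pitchfork opens.

The idea of attacking the problem through the linearization coefficients of orthogonal polynomials comes from \cite{BP}. There $\lambda'(0)$ is a multiple of one coefficient, and a positivity theorem gives its sign. In contrast, $\lambda''(0)$ involves all the coefficients, weighted by a kernel which is singular and changes sign at the index $k$, so there is much cancellation. We control it by pairing the indices $k-r$ and $k+r$ and using an exact first moment identity. This is done in Section 2, and Theorem \ref{Main} is deduced in Section 3.

Section 4 contains the application. We call an $f$-invariant solution \emph{degenerate} if the linearized equation has a nonzero $f$-invariant solution. (Without the invariance requirement, rotations would make every nonconstant solution degenerate.) For $c=0$, the degenerate solutions of \cite[Theorem 1.3]{BP} correspond to even $k$.

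\begin{theorem}\label{Deg}
Let $c=0$ and $m\ge3$, and let $k\ge3$ be odd with $(m,k)\ne(3,3)$. The interval $(\max\{1,q_k\},q_f)$ is nonempty, and for every $q$ in it the following hold.

\smallskip
\noindent{\rm A.} For some $\lambda_*<\lambda_k$, Equation \eqref{eq} has a degenerate positive $f$-invariant solution whose critical set has exactly $k+1$ connected components.

\smallskip
\noindent{\rm B.} There is $\varepsilon>0$ such that for $\lambda\in(\lambda_k-\varepsilon,\lambda_k)$ there are at least four positive $f$-invariant solutions whose critical sets have exactly $k+1$ connected components.

\smallskip
\noindent In particular, if $m\ge8$ this holds for all odd $k\ge3$ and all $q\in(1,q_f)$.
\end{theorem}

\begin{remark}
On $(\Sp^n\times\Sp^n,g_0+\delta g_0)$, functions invariant under the diagonal action of $O(n+1)$ lead to \eqref{ode} with $m=n-1$ and with $1+\delta^{-1}$ in place of $d^2$. Both theorems apply there with the same proofs, and so extend \cite{BD} to odd $k$ in the stated range.
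\end{remark}

\section{Gegenbauer polynomials and sums of linearization coefficients}

Let $\nu=m/2$ and $\mu_j=j(j+m)$. We write $\langle y\rangle$ for the mean of $y$ over $[-1,1]$ with respect to the weight $(1-t^2)^{(m-1)/2}$. Integration by parts gives
\begin{equation}\label{parts}
\langle v\,\G w\rangle=-\langle(1-t^2)v'w'\rangle .
\end{equation}
The Gegenbauer polynomials $C_j=C_j^{\nu}$ are orthogonal for this weight and satisfy
\[
\G C_j=-\mu_jC_j,\qquad \langle C_j^2\rangle=\frac{\nu}{j+\nu}\frac{(2\nu)_j}{j!} .
\]
The polynomial $C_j$ has the parity of $j$, it has $j$ simple zeros in $(-1,1)$, and $C_j(1)>0$.

Fix an odd $k$ and put
\[
\mu=\mu_k,\qquad K=k+\nu,\qquad L=2K=2k+m,\qquad\text{so that}\quad L^2=4\mu+m^2 .
\]
Dougall's formula (\cite[Lecture 5]{As}, \cite[(18.18.22)]{DLMF}) states that $C_k^2=\sum_{i=0}^k b_{2i}C_{2i}$ with
\[
b_{2i}=\frac{(2i+\nu)\,(2i)!}{(k+i+\nu)\,(k-i)!\,i!^2}\;\frac{(\nu)_{k-i}\,(\nu)_i^2\,(2\nu)_{k+i}}{(\nu)_{k+i}\,(2\nu)_{2i}} .
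\]
For $j=0,2,\dots,2k$ let $a_j=b_j^2\langle C_j^2\rangle$. Explicitly,
\begin{equation}\label{aj}
a_{2i}=\left[\frac{(\nu)_i(\nu)_{k-i}}{i!\,(k-i)!}\right]^2\left[\frac{(2\nu)_{k+i}}{(\nu+1)_{k+i}}\right]^2\omega_{2i},
\qquad
\omega_{2i}=\frac{(2i+\nu)\,(\frac12)_i\,(\nu)_i}{\nu\; i!\,(\nu+\frac12)_i}.
\end{equation}
The number that governs the bifurcation is
\begin{equation}\label{sigma}
\sigma=\sigma_k(m)=\frac1I\sum_j a_j\,\frac{\mu_k}{\mu_k-\mu_j},\qquad I=\sum_ja_j=\langle C_k^4\rangle .
\end{equation}
It is well defined, since $j$ is even and $k$ is odd, and it is rational.

We write $j=k\pm r$ with $r\in\{1,3,\dots,k\}$, and set $z_j=\mu_j/\mu-1$. Then
\begin{equation}\label{z}
z_{k\pm r}=\pm\frac{r(L\pm r)}{\mu}=\pm\frac rk\Big(1+\frac{k\pm r}{k+m}\Big).
\end{equation}
The two members of a pair will be compared through the quantities
\[
\rho_r=\frac{a_{k+r}}{a_{k-r}},\qquad R_r=\rho_r\,\frac{L-r}{L+r},\qquad \beta_r=\frac L{2r}\log\rho_r,\qquad
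\eta_r=\frac Lr\,\frac{\rho_r-1}{\rho_r+1}=\frac Lr\tanh\frac{r\beta_r}L .
\]
The numbers $\eta_r$ and $\beta_r$ have the same sign. Since $r/L<1/2$,
\begin{equation}\label{etabeta}
2\tanh(|\beta_r|/2)\le|\eta_r|\le|\beta_r| .
\end{equation}

\begin{lemma}\label{pair}
Let $\pi_r=(a_{k-r}+a_{k+r})/I$, so that $\sum_r\pi_r=1$. Then
\begin{equation}\label{P1}
\sigma=\sum_r\pi_r\,\frac{\mu(1-\eta_r)}{L^2-r^2},\qquad\qquad \sum_r\pi_r\,\frac{r^2(1+\eta_r)}{\mu}=\frac13 .
\end{equation}
Moreover, if $\theta,\delta\in\mathbb R$ and $h(z)=1+\theta z+\delta z(z-\frac13)$, then
\begin{equation}\label{P2}
I\,(\theta-\sigma)=\sum_r\frac{a_{k-r}}{|z_{k-r}|}\,\big(R_r\,h(z_{k+r})-h(z_{k-r})\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{parts},
\[
\sum_j a_j\mu_j=-\langle C_k^2\,\G(C_k^2)\rangle=4\langle(1-t^2)C_k^2(C_k')^2\rangle=-\tfrac43\langle C_k^3\,\G C_k\rangle=\tfrac43\mu I .
\]
Hence $\sum a_jz_j=I/3$. By definition, $\sum a_j/z_j=-I\sigma$. Substituting \eqref{z} and $a_{k\pm r}=\frac12I\pi_r(1\pm r\eta_r/L)$ in these two identities gives \eqref{P1}. They also give $\sum a_jh(z_j)/z_j=I(\theta-\sigma)$, which is \eqref{P2}.
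\end{proof}

The first factor in \eqref{aj} is invariant under $i\mapsto k-i$, so it cancels in $\rho_r$. What remains is
\begin{equation}\label{rho}
\rho_r=\prod_{j}\frac{(2j+m+4)(j+1)(j+m)}{(2j+m)(j+2)(j+m+1)}\left(\frac{2k+j+2m}{2k+j+m+2}\right)^2,
\end{equation}
where $j=k-r,\,k-r+2,\dots,k+r-2$. Equivalently,
\begin{equation}\label{BO}
\tfrac12\log\rho_r=B_r-\Omega_r,\qquad B_r=\sum_w2\ath\frac{\nu-1}{w},\qquad \Omega_r=\tfrac12\log\frac{\omega_{k-r}}{\omega_{k+r}},
\end{equation}
where $w$ takes the $r$ values $3K-r+1,\,3K-r+3,\dots,3K+r-1$. We will also use the telescoping sum
\begin{equation}\label{tel}
\sum_w\ath\frac1w=\ath\frac r{3K}.
\end{equation}
By Stirling's formula, $\omega_j$ tends to $\omega_\infty=2\Gamma(\nu+\frac12)/(\sqrt\pi\,\Gamma(\nu+1))$. Let $\gamma_m=\frac12|\log\omega_\infty|$. For $m=1,3,4,5,6$ we have $\omega_\infty=\frac4\pi,\frac8{3\pi},\frac34,\frac{32}{15\pi},\frac58$, and therefore
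\[
\gamma_1<0.121,\quad\gamma_3<0.082,\quad\gamma_4<0.144,\quad\gamma_5<0.194,\quad\gamma_6<0.236 .
\]

\begin{lemma}\label{est}
Both $B_r$ and $\Omega_r$ have the sign of $m-2$. With $\tau=r/k$,
\[
\frac{L|B_r|}r\ge\frac{2|m-2|}3,\qquad\qquad \frac{|\Omega_r|}{r}\le(1-\tau^2)\,|\Omega_1|+\tau^2\,\frac{\gamma_m}k\le\frac{\gamma_m}{k}.
\]
\end{lemma}

\begin{proof}
The claims on $B_r$ hold because $\ath x\ge x$ for $0\le x<1$ and the mean of $1/w$ is at least $1/(3K)$. With $x=j+1+\nu$ we have
\begin{equation}\label{om}
\frac{\omega_j}{\omega_{j+2}}=1+\frac{m(m-2)}{(2j+m+4)(j+1)(j+m)}=\frac{(x+\nu)(x-\nu+1)(x-1)}{(x-\nu)(x+\nu-1)(x+1)} .
\end{equation}
So $\omega_j$ is monotone. As $\omega_0=1$, it follows that $|\Omega_k|\le\gamma_m$. Now use $\ath(a/x)=\int_0^\infty e^{-xy}\sinh(ay)\,dy/y$ and sum over $x=K-r+1,K-r+3,\dots,K+r-1$. This gives
\[
\Omega_r=\int_0^\infty e^{-Ky}\,\frac{\sinh ry}{\sinh y}\,\psi(y)\,\frac{dy}y,
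\]
where
\[
\psi(y)=\sinh\nu y-\sinh(\nu-1)y-\sinh y=4\sinh\frac{\nu y}2\,\sinh\frac{(\nu-1)y}2\,\sinh\frac y2
\]
has the sign of $m-2$. Thus $|\Omega_r|/r$ is a power series in $r^2$ with nonnegative coefficients, and so it is nondecreasing and convex in $r^2\in[1,k^2]$. The bounds follow from this and from $(r^2-1)\le\tau^2(k^2-1)$.
\end{proof}

\begin{lemma}\label{mono}
For fixed $k$ and $r$, $R_r$ is an increasing function of the real variable $m\ge2$.
\end{lemma}

\begin{proof}
We use \eqref{rho}. The factors $\frac{L-r}{L+r}$ and $\frac{j+m}{j+m+1}$ are increasing in $m$. The product of the factors $\frac{2j+m+4}{2j+m}$ is $\frac{L+2r}{L-2r}$, with logarithmic derivative
\[
-\frac{4r}{L^2-4r^2}\ge-\frac{4r}{m(4k+m)} .
\]
Put $v=2k+j\le4k-2$. Since $m(v+4)\ge2(v+2m)$, each of the $r$ squared factors has logarithmic derivative
\[
\frac{2(v+4)}{(v+2m)(v+m+2)}\ge\frac4{m(4k+m)} .\qedhere
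\]
\end{proof}

We can now locate $\sigma_k(m)$ relative to the three values that matter in Section 3.

\begin{theorem}\label{Geg}
One has $\sigma_1(m)=\frac{5-m}{3(m+3)}$. For odd $k\ge3$ the following hold.

\smallskip
\noindent{\rm A.} $\sigma_k(1)>\frac13$, and $\sigma_k(m)<\frac13$ for $m\ge2$.

\noindent{\rm B.} $\sigma_k(m)>\sigma_1(m)$ if $m=2$ or $(m,k)=(3,3)$.

\noindent{\rm C.} $\sigma_k(m)<-\frac13$ if $m\ge8$, or $m=7$ and $k\ge5$, or $m=6$ and $k\ge9$.

\noindent{\rm D.} $-\frac13<\sigma_k(m)<\sigma_1(m)$ in all other cases with $m\ge2$.
\end{theorem}

\begin{proof}
For $k=1$, \eqref{rho} gives $a_2/a_0=2(m+1)/(m+4)$, and the value of $\sigma_1$ follows. For $m=2,\dots,7$ it equals $\frac15,\frac19,\frac1{21},0,-\frac1{27},-\frac1{15}$. From now on $k\ge3$.

\medskip
\noindent\emph{Step 1: seven small cases.} We evaluate \eqref{aj} and \eqref{sigma} directly. Here and in Step 6, the decimals in the tables are rounded values of rational numbers.
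\[
\begin{array}{c|l|c}
(m,k)&a_j/a_0,\quad j=0,2,\dots,2k&\sigma\\ \hline
(3,3)&1,\ \frac{1458}{847},\ \frac{3645}{1859},\ \frac{27440}{20449}&449/4020\\[2pt]
(3,5)&1,\ 1.851,\ 2.517,\ 2.773,\ 2.459,\ 1.438&0.104\\
(4,3)&1,\ 2.450,\ 3.086,\ 1.714&-0.012\\
(6,3)&1,\ 3.826,\ 5.579,\ 2.505&-0.209\\
(6,5)&1,\ 4.900,\ 11.707,\ 15.926,\ 12.037,\ 3.465&-0.288\\
(6,7)&1,\ 5.432,\ 15.525,\ 28.533,\ 36.790,\ 33.100,\ 18.535,\ 4.240&-0.326\\
(7,3)&1,\ 4.455,\ 6.867,\ 2.909&-0.289
\end{array}
\]
As $449/4020>1/9$, the theorem holds in these cases.

\medskip
\noindent\emph{Step 2: parts {\rm A} and {\rm B}.} We have
\begin{equation}\label{third}
\frac{\mu}{4\mu+m^2-1}\le\frac{\mu}{L^2-r^2}\le\frac{k}{3k+m}<\frac13 .
\end{equation}
If $m=1$, Lemma \ref{est} gives $\beta_r\le-\frac23+\frac73\gamma_1<-0.38$. Then $\eta_r<-\frac13$ by \eqref{etabeta}, and \eqref{P1} and \eqref{third} give $\sigma>\frac14\cdot\frac43=\frac13$.

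If $m=2$, all the $a_j$ equal $1$. So $\eta_r=0$, and $\frac13>\sigma\ge\frac{\mu}{4\mu+3}>\frac15$ because $\mu>3$. With Step 1 this proves B. For $m\ge3$, part A will follow from Step 1, C and D.

\medskip
\noindent\emph{Step 3: the upper bound in {\rm D} for $m=4,5$.} Let $m=4$ and $k\ge5$. Lemma \ref{est} gives $\beta_r\ge\frac43-\frac{14}5\gamma_4>0.93>\log\frac52$. So $\eta_r>\frac67$ by \eqref{etabeta}, and $\sigma<\frac1{21}$ by \eqref{P1} and \eqref{third}. If $m=5$, then $\beta_r\ge2-\frac{11}3\gamma_5>\log3$. So $\eta_r>1$ and $\sigma<0$.

\medskip
\noindent\emph{Step 4: the upper bound in {\rm D} for $m=3$, $k\ge7$.} By \eqref{om},
\[
L\Omega_1\le\frac{3(2k+3)}{2k(k+2)(2k+5)}\le\frac3{2\mu}.
\]
Lemma \ref{est} then gives
\[
\beta_r\ge\beta:=(1-\tau^2)\Big(\frac23-\frac3{2\mu}\Big)+\tau^2\Big(\frac23-0.082\,\frac Lk\Big),\qquad 0<\beta<\frac23 .
\]
From $\tanh y\ge y-y^3/3$ we get $\eta_r\ge\beta-\frac8{81}\tau^2k^2/L^2$. The ratio $L/k$ lies in $[2,\frac{17}7]$, where the function $y\mapsto0.082\,y+\frac8{81}y^{-2}$ is increasing and smaller than $0.216$. Therefore
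\[
\eta_r\ge e:=(1-\tau^2)\Big(\frac23-\frac3{2\mu}\Big)+\frac9{20}\,\tau^2 ,
\]
and $e$ is a decreasing affine function of $r^2$. Subtracting $\frac3{40}$ times the second identity in \eqref{P1} from the first, we obtain
\[
\sigma-\frac19\le\sum_r\pi_rE(r^2),\qquad E(r^2)=\frac{\mu(1-e)}{L^2-r^2}-\frac3{40}\,\frac{r^2(1+e)}\mu-\frac{31}{360}.
\]
The function $E$ is convex on $[0,k^2]$. Indeed, its first term is a product of positive increasing convex functions of $r^2$, and the rest is a quadratic in $r^2$ with positive leading coefficient. At the endpoints,
\[
E(0)=\frac3{4L^2}-\frac1{360},\qquad E(k^2)=-\frac{83k^2-697k+1860}{7200(k+1)(k+3)} .
\]
The first value is negative because $L\ge17$, and the second because $697^2<4\cdot83\cdot1860$. Hence $\sigma<\frac19$.

\medskip
In the last two steps we put $x=r/K\in(0,1)$ and $\kappa=K^2/\mu\ge1$. Then
\begin{equation}\label{xk}
z_{k\pm r}=\kappa(x^2\pm2x),\qquad \tfrac12\log R_r=B_r-\Omega_r-\ath\frac x2 .
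\end{equation}

\noindent\emph{Step 5: the lower bound in {\rm D} for $3\le m\le5$.} Take $\theta=-\frac13$ and $\delta=0$ in \eqref{P2}. Since $\kappa\ge1$,
\[
3h(z_{k-r})\ge(3-x)(1+x),\qquad 3h(z_{k+r})\le(3+x)(1-x).
\]
In \eqref{BO} we have $w\ge6$, so $2\ath\frac{\nu-1}w\le2\ath\frac3{2w}<\frac72\ath\frac1w$. Using \eqref{tel}, \eqref{xk} and $\Omega_r\ge0$, we find
\[
\tfrac12\log R_r<\frac72\ath\frac x3-\ath\frac x2\le\ath x-\ath\frac x3=\frac12\log\frac{(3-x)(1+x)}{(3+x)(1-x)} .
\]
The second inequality holds because $\ath x\ge3\ath\frac x3$ and $\ath\frac x2\ge\frac32\ath\frac x3$. So every term of \eqref{P2} is negative, and $\sigma>-\frac13$. Steps 1, 3, 4 and 5 prove D.

\medskip
\noindent\emph{Step 6: part {\rm C}.} Take $\theta=-\frac13$ and $\delta=\frac19$, so that $27h(z)=27-10z+3z^2$. This polynomial is positive and has its minimum at $z=\frac53$. Since $z_{k-r}\geq-1$,
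\[
H_r:=\frac{h(z_{k-r})}{h(\min\{z_{k+r},\frac53\})}\le\frac{h(-1)}{h(\frac53)}=\frac{15}7 .
\]
By \eqref{P2} it is enough to prove that
\begin{equation}\label{RH}
R_r>H_r\qquad\text{for all }r .
\end{equation}
By \eqref{z}, the numbers $|z_{k\pm r}|$ do not increase with $m$, so neither does $H_r$. By Lemma \ref{mono}, if \eqref{RH} holds for $(m,k)$ then it holds for $(m',k)$ whenever $m'\ge m$. We are left with the case $m=6$, $k\ge9$, and with three further cases, which we read off from \eqref{z} and \eqref{rho}:
\[
\begin{array}{c|l|l}
(m,k)&R_1,R_3,\dots,R_k&H_1,H_3,\dots,H_k\\ \hline
(8,3)&1.401,\ 2.142&1.361,\ 2.138\\
(7,5)&1.275,\ 2.006,\ 2.386&1.231,\ 1.774,\ 2.143\\
(7,7)&1.229,\ 1.841,\ 2.639,\ 2.842&1.171,\ 1.571,\ 1.955,\ 2.143
\end{array}
\]
The closest comparison is $\frac{7865}{3672}>\frac{605}{283}$, in the first row.

Let then $m=6$ and $k\ge9$, so that $K=k+3\ge12$ and $\kappa\le\frac{16}{15}$. By \eqref{om}, $\omega_j=\frac58W(j+3)$ with $W(y)=\frac{y^2-1}{y^2-4}$. Hence $\Omega_r=\Omega(x,K)$, where for $0\le x\le k/K$
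\[
\Omega(x,K)=\frac12\log\frac{W(K-Kx)}{W(K+Kx)}=\sum_{l\ge1}\frac{4^l-1}{2l\,K^{2l}}\Big((1-x)^{-2l}-(1+x)^{-2l}\Big).
\]
This is an odd power series in $x$ whose coefficients are positive and decrease with $K$. By \eqref{tel}, $B_r\ge4\ath\frac x3$. On $[0,1]$ the derivative of $4\ath\frac x3-\ath\frac x2$ is $\frac{30-10x^2}{(9-x^2)(4-x^2)}\ge\frac56$. So \eqref{xk} gives
\[
\tfrac12\log R_r\ge X(x):=\tfrac56x-\Omega(x,K),
\]
and $X$ is concave. Note that $\Omega(\frac7{12},12)=\frac12\log\frac{17}{15}<0.063$.

Suppose first that $\frac7{12}\le x\le\frac kK$. We have $X(\frac7{12})>\frac{35}{72}-0.063>0.42$ and $X(\frac kK)\ge\frac58-\gamma_6>0.389$. Both values exceed $\frac12\log\frac{15}7$, which is less than $0.382$. So \eqref{RH} follows from concavity.

Suppose now that $x\le\frac7{12}$. The linear coefficient of $\Omega(x,12)$ is $\frac{216}{5005}<\frac7{162}$. The quotient $(\Omega(x,12)-\frac{216}{5005}x)/x^3$ is increasing, and it is smaller than $\frac15$ at $x=\frac7{12}$. Hence $X(x)\ge\frac{64}{81}x-\frac15x^3$, and $\tanh y\ge y-y^3/3$ gives
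\[
\frac{R_r-1}{R_r+1}\ge\tanh X(x)>\frac{64}{81}x-\frac25x^3 .
\]
On the other hand $z_{k+r}\le\frac{217}{135}<\frac53$, so that
\[
\frac{H_r-1}{H_r+1}=\frac{2\kappa x(10-6\kappa x^2)}{27-10\kappa x^2+3\kappa^2x^2(x^2+4)}\le\frac{64}{81}x\Big(1-\frac{16}{25}x^2\Big)<\frac{64}{81}x-\frac12x^3 .
\]
Here we used that the denominator is at least $27$ and that the numerator is increasing in $\kappa\in[1,\frac{16}{15}]$. This proves \eqref{RH}, and with it the theorem.
\end{proof}

\begin{remark}\label{limit}
Fix $m\ge2$ and let $g(y)=(y(4-y^2))^{m-2}$. By \eqref{aj} and Stirling's formula, the numbers $k^{-3(m-2)}a_j$ are uniformly bounded, and they tend to a fixed positive multiple of $g(y)$ when $k\to\infty$ and $j/k\to y\in(0,2)$. By \eqref{etabeta}, \eqref{BO} and Lemma \ref{est}, the $\eta_r$ are uniformly bounded too. Dominated convergence in \eqref{P1} gives
\[
\lim_{k\to\infty}\sigma_k(m)=\Big(\int_0^2g(y)\,dy\Big)^{-1}\ \mathrm{p.v.}\!\int_0^2\frac{g(y)}{1-y^2}\,dy .
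\]
Through \eqref{qk} this yields the limits of $q_k$ quoted in the introduction. For $m=2$ and $m=3$ they are $8/(4-3\log3)$ and $16/(9\log3-4)$.
\end{remark}

\section{Local bifurcation diagrams}

Let $C^{2,\alpha}_f$ be the space of $f$-invariant $C^{2,\alpha}$ functions. We identify $u=\varphi\circ f$ with $\varphi$. The substitution $y(\xi)=\varphi(\cos\xi)$ identifies $C_f^{2,\alpha}$ with the space of $y\in C^{2,\alpha}[0,\pi]$ such that $y'(0)=y'(\pi)=0$ (see \cite[Section 2]{BJP}).

The map $F(u,\lambda)=\Delta u+\lambda(u^q-u)$ is real analytic on positive functions. So the Crandall--Rabinowitz curve $(\varphi_s,\lambda(s))$ through $(1,\lambda_k)$ is analytic. We parametrize it by the condition $\langle(\varphi_s-1)C_k\rangle=s\langle C_k^2\rangle$. Equation \eqref{ode} is invariant under $t\mapsto-t$, and $C_k$ is odd when $k$ is odd. Uniqueness of the curve then gives
\begin{equation}\label{sym}
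\varphi_{-s}(t)=\varphi_s(-t),\qquad\lambda(-s)=\lambda(s).
\end{equation}
The next computation is the standard one for a pitchfork; compare \cite[Section I.6]{Ki}.

\begin{lemma}\label{second}
For odd $k$,
\[
\lambda''(0)=\frac{q\lambda_k}{3}\,\frac{\langle C_k^4\rangle}{\langle C_k^2\rangle}\,\Big(2-\big(1-3\sigma_k(m)\big)\,q\Big).
\]
\end{lemma}

\begin{proof}
Put $v=\varphi_s-1=sC_k+s^2v_2+s^3v_3+\cdots$ and $\Lambda=(q-1)\lambda(s)/d^2=\mu+\Lambda_2s^2+\cdots$. Equation \eqref{ode} reads
\[
\G v+\Lambda\Big(v+\frac q2v^2+\frac{q(q-2)}6v^3+\cdots\Big)=0 .
\]
At order $s^2$ we get $(\G+\mu)v_2=-\frac12q\mu\,C_k^2$. Since $\langle v_2C_k\rangle=0$, it follows that
\[
v_2=-\frac q2\sum_j\frac{\mu\,b_j}{\mu-\mu_j}\,C_j,\qquad\langle C_k^2v_2\rangle=-\frac q2\,I\sigma .
\]
At order $s^3$ we get
\[
(\G+\mu)v_3+\Lambda_2C_k+q\mu\,C_kv_2+\frac{q(q-2)}6\,\mu\,C_k^3=0 .
\]
Multiply by $C_k$ and take means. The first term disappears by \eqref{parts}, and we are left with
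\[
\Lambda_2\langle C_k^2\rangle=\frac{q\mu I}6\,(3q\sigma-q+2).
\]
Finally, $\lambda''(0)=2\lambda_k\Lambda_2/\mu$.
\end{proof}

To handle the case $\lambda''(0)=0$ we need two classical facts about the solution of
\[
U''+\frac mxU'+|U|^{q-1}U=0,\qquad U(0)=1,\quad U'(0)=0,
\]
which is the radial Lane--Emden equation in dimension $m+1\geq 3$ (see \cite{JL} and \cite[Sections 8--9]{QS}). If $1<q<q_f$, then $U$ changes sign. If $q>q_f$ and $m+1\le10$, then $U>0$ and $x^{2/(q-1)}U(x)$ oscillates infinitely often about its limit at infinity. In the latter case
\[
V=U+\tfrac{q-1}2\,xU'
\]
changes sign infinitely often. Transferring this oscillation to a bifurcation branch by rescaling is a known technique; see for instance \cite{Mi}.

\begin{lemma}\label{vertical}
Let $k$ be odd and $m\geq2$. Suppose that $q<q_f$, or that $q>q_f$ and $m\le9$. Then the branch through $(1,\lambda_k)$ is not vertical.
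\end{lemma}

\begin{proof}
Assume that it is vertical, and let $\ell=\lambda_k/d^2$. For $a\in\mathbb R$ let $y_a$ solve
\[
y''+m\cot\xi\;y'+\ell(|y|^{q-1}y-y)=0,\qquad y(0)=a,\quad y'(0)=0 .
\]
It exists on $[0,\pi/2]$, because its energy does not increase there. Define
\[
\Gamma_\pm(a)=\big(y_a(\pi/2),\,\pm y_a'(\pi/2)\big).
\]
By uniqueness for the equation and for its linearization, these plane curves are injective immersions. They are analytic on the open set of those $a$ for which $y_a>0$ on $[0,\pi/2]$. By symmetry about $\pi/2$, the function $y_a$ extends to a solution on $[0,\pi]$ with $y(\pi)=b$, $y'(\pi)=0$ exactly when $\Gamma_+(a)=\Gamma_-(b)$.

For $a>1$ close to $1$, the vertical branch provides an analytic function $b(a)<1$ such that $\Gamma_+(a)=\Gamma_-(b(a))$ and the resulting solution is positive. Let $(1,a^*)$ be the largest interval to which $b$ extends analytically with these last two properties. Only the constant solution has $y(\pi)=1$, so $0<b<1$ on $(1,a^*)$.

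Suppose that $a^*<\infty$, and let $b^*\in[0,1]$ be a limit point of $b(a)$ as $a\to a^*$. Then $\Gamma_+(a^*)=\Gamma_-(b^*)$. The corresponding solution is nonnegative and not identically zero, hence positive. So the arcs of $\Gamma_+$ near $a^*$ and of $\Gamma_-$ near $b^*$ are analytic. Their intersections accumulate at $\Gamma_+(a^*)$, and therefore they coincide near that point. As $\Gamma_-$ is injective, this extends $b$ beyond $a^*$, a contradiction. Thus $a^*=\infty$.

For each $a>1$, the function $v_a=\partial_ay_a$ solves the linearized equation on $[0,\pi]$, with $v_a(0)=1$ and $v_a'(0)=v_a'(\pi)=0$. Its zeros are simple and interior, so their number is finite and independent of $a$. Put $\epsilon=(\ell a^{q-1})^{-1/2}$. By continuous dependence on parameters, as $a\to\infty$,
\[
a^{-1}y_a(\epsilon x)\to U(x),\qquad v_a(\epsilon x)\to V(x)
\]
locally uniformly on $[0,\infty)$. If $q<q_f$, the first limit contradicts $y_a>0$. If $q>q_f$ and $m\le9$, the second contradicts the bound on the number of zeros of $v_a$.
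\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $m=1$, Theorem \ref{Geg} gives $\sigma_k\ge\frac13$ for all odd $k$. Part A then follows from Lemma \ref{second}.

If $m\ge2$ then $\sigma_k<\frac13$, and we define
\begin{equation}\label{qk}
q_k=\frac{2}{1-3\sigma_k(m)} .
\end{equation}
By Lemma \ref{second}, $\lambda''(0)$ is a positive multiple of $q_k-q$. The function $\sigma\mapsto2/(1-3\sigma)$ is increasing on $(-\infty,\frac13)$. It sends $-\frac13$ to $1$ and $\sigma_1(m)$ to $q_f$. So part B is a restatement of Theorem \ref{Geg}.

For part C, recall that $\lambda(s)$ is analytic and even. The point is therefore a pitchfork unless the branch is vertical, and a vertical branch requires $m\ge2$ and $q=q_k$. For $k\ge3$, part B shows that $q_k\ne q_f$, and that $q_k>q_f$ only if $m\le3$. Lemma \ref{vertical} then excludes a vertical branch. For $k=1$ and $q=q_f$ we have $\lambda_1/d^2=(m^2-1)/4$, so at $\lambda=\lambda_1$ Equation \eqref{ode} is the radial Yamabe equation of $\Sp^{m+1}$. Its classical solutions
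\[
\varphi(t)=\Big(\frac{\sqrt{1-b^2}}{1-bt}\Big)^{(m-1)/2},\qquad|b|<1,
\]
form a vertical branch.
\end{proof}

\section{Degenerate solutions}

Let $D\subset C_f^{2,\alpha}\times(0,\infty)$ be the set of pairs $(u,\lambda)$ such that $u$ is a nonconstant positive solution of \eqref{eq}. Let $D_k^+$ and $D_k^-$ be the components of $D$ which contain $(\varphi_s,\lambda(s))$ for small $s>0$ and small $s<0$, respectively. We need the following results from \cite[Theorems 1.2 and 4.1, and the proof of Theorem 1.3]{BJP}. The last of them rests on Rabinowitz's global bifurcation theorem.

\begin{theorem}[\cite{BJP}]\label{global}
Let $1<q<q_f$. There is $\lambda_0>0$ such that $\lambda\ge\lambda_0$ on $D$. The set of positive $f$-invariant solutions with $\lambda$ in a given compact subset of $(0,\infty)$ is compact. For each $k\ge1$, $\lambda$ is unbounded on $D_k^+\cup D_k^-$.
\end{theorem}

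The minimization argument for part A below is that of \cite[Section 4]{BP}. The new input is that the odd branches enter the region $\lambda<\lambda_k$.

\begin{proof}[Proof of Theorem \ref{Deg}]
By Theorem \ref{Main}, $q_k<q_f$, and $\lambda''(0)<0$ for the exponents under consideration.

If $(\varphi,\lambda)\in D$, uniqueness for \eqref{ode} shows that $\varphi(\pm1)\ne1$ and that the zeros of $\varphi-1$ are simple. So the number of these zeros and the sign of $\varphi(1)-1$ are locally constant on $D$. On $D_k^\pm$ there are $k$ zeros, and $\pm(\varphi(1)-1)>0$. In particular $D_k^+$ and $D_k^-$ are disjoint, and $(1,\lambda_k)$ is the only positive constant solution in their closures. By \eqref{sym}, the reflection $t\mapsto-t$ exchanges them. So $\lambda$ is unbounded on each.

Next we count critical points. By the equation, every critical point of $y(\xi)=\varphi(\cos\xi)$ in $[0,\pi]$, endpoints included, is a strict local maximum if $y>1$ there and a strict local minimum if $y<1$ there. Hence each of the $k+1$ components of $\{y\ne1\}$ contains exactly one critical point. The level sets of $f$ are connected, so the critical set of each solution in $D_k^\pm$ has exactly $k+1$ components.

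By Theorem \ref{global}, $\lambda$ attains a minimum $\lambda_*$ on $D_k^+\cup\{(1,\lambda_k)\}$. Since $\lambda''(0)<0$, we have $\lambda_*<\lambda_k$, and the minimum is attained at some $(u_*,\lambda_*)\in D_k^+$. The operator $D_uF(u_*,\lambda_*):C_f^{2,\alpha}\to C_f^{0,\alpha}$ is Fredholm of index zero. If it were injective, the implicit function theorem would give points of $D_k^+$ with $\lambda<\lambda_*$. So $u_*$ is degenerate, which proves A.

For B, choose a small $s_0>0$ such that $\lambda(s)$ is strictly decreasing on $[0,s_0]$. By the local uniqueness in the Crandall--Rabinowitz theorem, the arc $\mathcal A=\{(\varphi_s,\lambda(s)):0<s<s_0\}$ is open in $D_k^+$. Its only boundary point in $D_k^+$ is $P=(\varphi_{s_0},\lambda(s_0))$. The set $D_k^+\setminus\mathcal A$ is connected: given a separation of it, adding $\mathcal A$ to the part containing $P$ would separate $D_k^+$. This set contains $P$, and $\lambda$ is unbounded on it, so it meets every level $\lambda\ge\lambda(s_0)$.

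Thus for $\lambda(s_0)<\lambda<\lambda_k$ there is one solution in $\mathcal A$ and another in $D_k^+\setminus\mathcal A$. Their reflections are two further solutions, in $D_k^-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} R. Askey, \emph{Orthogonal Polynomials and Special Functions}, SIAM, Philadelphia, 1975.

\bibitem{Ba} H. Barrantes G., \emph{Multiplicity of solutions and degenerate solutions of Yamabe-type equations on projective spaces}, arXiv:2301.07793.

\bibitem{BD} H. Barrantes G., J. D\'avila, \emph{Degenerate solutions of Yamabe-type equations on products of spheres}, arXiv:2504.14182.

\bibitem{BP} S. Bernab\'e Catal\'an, J. Petean, \emph{Local bifurcation diagrams and degenerate solutions of Yamabe-type equations}, arXiv:2205.10445.

\bibitem{BJP} A. Betancourt de la Parra, J. Julio-Batalla, J. Petean, \emph{Global bifurcation techniques for Yamabe type equations on Riemannian manifolds}, Nonlinear Anal. 202 (2021); arXiv:1905.09305.

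\bibitem{BL} H. Brezis, Y.Y. Li, \emph{Some nonlinear elliptic equations have only constant solutions}, J. Partial Differential Equations 19 (2006), 208--217.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{HP} G. Henry, J. Petean, \emph{Isoparametric hypersurfaces and metrics of constant scalar curvature}, Asian J. Math. 18 (2014), 53--67.

\bibitem{JLX} Q. Jin, Y.Y. Li, H. Xu, \emph{Symmetry and asymmetry: the method of moving spheres}, Adv. Differential Equations 13 (2008), 601--640.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{Ki} H. Kielh\"ofer, \emph{Bifurcation Theory}, second edition, Springer, New York, 2012.

\bibitem{Mi} Y. Miyamoto, \emph{Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball}, arXiv:2001.01239.

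\bibitem{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. 251 (1980), 57--71.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 18.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems}, Birkh\"auser, Basel, 2007.

\end{thebibliography}
\end{document}
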